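\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
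\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sR}{\mathsf R}

\begin{document}
\title{The BCOV invariant for Calabi--Yau residual categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The BCOV invariant is a normalized product of holomorphic analytic torsions, attached to a manifold with trivial canonical bundle. We construct it for projective manifolds in which only the orthogonal of an exceptional collection is a Calabi--Yau category, possibly of fractional dimension. We prove the genus one holomorphic anomaly equation and the conifold asymptotics, with the Euler characteristic and the dimension of the category in place of those of the manifold.
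\end{abstract}

\maketitle

\section{Introduction}
According to Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV}, the genus one amplitude of the $B$-model is a real function on moduli, constrained in two ways. It solves a differential equation, the holomorphic anomaly equation, and it has a universal logarithmic singularity at conifold points. A function with these properties, the BCOV invariant, was constructed by Fang--Lu--Yoshikawa \cite{FLY} for Calabi--Yau threefolds, and by Eriksson--Freixas i Montplet--Mourougane \cite{EFM} in all dimensions. The prediction, however, is not limited to Calabi--Yau manifolds. For instance, Candelas--Derrick--Parkes \cite{CDP} describe the mirror of a rigid threefold by means of cubic sevenfolds. These are Fano manifolds, and what is Calabi--Yau is only a piece of the derived category, the residual category or Kuznetsov component. Many categories of this kind are known \cite{Kuz}, among them the K3 categories of cubic fourfolds. The constructions of \cite{FLY,EFM} do not apply to them, because they use a nowhere vanishing holomorphic volume form to cancel the term $c_1c_n$ in the curvature of the Quillen metric.

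Here we solve the genus one problem for Calabi--Yau residual categories of exceptional collections, including those of fractional dimension. We attach a positive real number to the manifold, its exceptional collection and the Calabi--Yau structure. We show that it satisfies the anomaly equation, that a power of it is a constant times the norm of an algebraic isomorphism, and that it has the predicted singularity at ordinary double points. For a three-dimensional category the coefficient of the singularity is $1/6$ per node, whatever the dimension of the manifold. The substitute for the volume form is the following. The Calabi--Yau structure identifies the Hochschild homology groups with coefficients in different powers of the Serre functor. The exceptional collection resolves the diagonal up to the residual category, and this puts Quillen metrics on the determinants of these groups. A finite combination of the norms of the identifications turns out to have exactly the curvature that has to be cancelled. At a node Hochschild homology becomes unbounded and $2$-periodic, so that the shift in the Calabi--Yau structure creates a zero or a pole. This is how the dimension of the manifold gets replaced by that of the category. We do not treat abstract Calabi--Yau categories, and we do not prove that the invariant is independent of the presentation as a residual category.

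The article is organized as follows. Section \ref{sec:res} concerns residual categories, their Calabi--Yau structures and their traces. In section \ref{sec:det} we express the determinants of the traces through determinants of cohomology, and we prove the formal identity on which the construction rests. The invariant is defined in section \ref{sec:quillen}. The main theorem is stated and proved in section \ref{sec:main}. We end with its numerical consequences for complete families: for example, a K3 category with non-constant periods in a Lefschetz pencil has Euler characteristic $24$.

\section{Residual categories and their traces}\label{sec:res}
\subsection{Kernels and traces}
A \emph{family} is a flat projective morphism $f\colon X\to S$ of smooth connected quasi-projective complex varieties, with connected fibers of dimension $n\ge1$, which is either smooth or \emph{nodal}. The latter means that $S$ is a curve and that all critical points of $f$ are non-degenerate. The base may be a point. We write $S^\circ$ for the set of regular values, $\omega$ for the relative canonical line bundle, and $\Omega^a=\Omega^a_{X/S}$ for the sheaves of relative K\"ahler differentials. All functors are derived.

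A \emph{kernel} is an object $\mathsf F$ of the derived category of $X\times_SX$. It defines the functor $p_{1*}(\mathsf F\otimes p_2^*(-))$, and composition of functors corresponds to convolution $\circ$ of kernels. The trace of $\mathsf F$ is $\Tr\mathsf F=f_*\Delta^*\mathsf F$, where $\Delta$ is the diagonal. For perfect complexes on $X$, base change gives
\begin{equation}\label{eq:rankone}
(A\boxtimes B)\circ(A'\boxtimes B')=(A\boxtimes B')\otimes f_*(B\otimes A'),\qquad
\Tr(A\boxtimes B)=f_*(A\otimes B).
\end{equation}
Here and below we omit pull-backs from $S$ in the notation.

\begin{lemma}\label{lem:HH}
For $0\le a\le n$ we have $\cH^{-a}(\Delta^*\OO_\Delta)=\Omega^a$. For $a=n+1,n+3,\dots$ this sheaf is supported at the critical points, with length one at each of them. It vanishes for all other $a$.
\end{lemma}
\begin{proof}
By \cite{BF}, if $\LL$ is the cotangent complex of $f$, then
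\begin{equation}\label{eq:HKR}
\Delta^*\OO_\Delta\cong\bigoplus_{a\ge0}(\wedge^a\LL)[a].
\end{equation}
This settles the smooth case. In the nodal case choose a coordinate $t$ on $S$ and put $df=f^*dt$. Then $\wedge^a\LL$ is the complex $\OO_X\to\Omega^1_X\to\dots\to\Omega^a_X$, with differential $df\wedge$, in degrees $-a,\dots,0$. The partial derivatives of $f$ generate the maximal ideal at each critical point. Hence this Koszul complex resolves $\Omega^a$ if $a\le n$. If $a>n$, its only cohomology is $\Omega_X^{n+1}/df\wedge\Omega^n_X$, in degree $n+1-a$.
\end{proof}
Over $S^\circ$ we normalize the identification with $\Omega^a$ by using the usual one for $a=1$ and the exterior algebra structure. The exactness of the Koszul complex also gives, in the nodal case and for $1\le a\le n$, exact sequences
\begin{equation}\label{eq:derham}
0\longrightarrow\Omega^{a-1}\xrightarrow{\ df\wedge\ }\Omega^a_X\longrightarrow\Omega^a\longrightarrow0.
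\end{equation}

\subsection{Calabi--Yau structures}
An \emph{exceptional collection} on a family consists of bounded complexes of vector bundles $E_1,\dots,E_m$ on $X$, with $m\ge0$, such that $\OO_S\to f_*(E_i^\vee\otimes E_i)$ is an isomorphism and $f_*(E_i^\vee\otimes E_j)=0$ for $i>j$. Its \emph{residual category} $\cA$ is formed by the objects $F$ with $f_*(E_i^\vee\otimes F)=0$ for all $i$. We put
\[
\sP_i=\cone(E_i\boxtimes E_i^\vee\to\OO_\Delta),\qquad
\sP=\sP_1\circ\dots\circ\sP_m,
\]
\[
\sT=\Delta_*\omega^{-1}[-n],\qquad \sY_k=(\sP\circ\sT)^k\circ\sP,\qquad H_k=\Tr\sY_k\quad(k\ge0).
\]
The kernel $\sP$ defines the projection to $\cA$. By \eqref{eq:rankone} it satisfies
\begin{equation}\label{eq:orth}
p_{2*}(p_1^*E_i^\vee\otimes\sP)=0,\qquad 1\le i\le m.
\end{equation}
On a smooth fiber, $\sY_k$ defines the $(-k)$-th power of the Serre functor of $\cA$ \cite[Sec.~2]{Kuz}. The Euler characteristic of $\cA$ is
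\[
\chi=\chi_{\mathrm{top}}(X_s)-m,\qquad s\in S^\circ.
\]

\begin{definition}\label{def:CY}
Let $p\in\ZZ$ and $q\ge1$. A \emph{Calabi--Yau structure} of type $(p,q)$ on $\cA$ is a line bundle $\cL$ on $S$ together with an isomorphism of kernels
\[
\theta\colon\sY_q\otimes\cL[p]\overset{\sim}{\longrightarrow}\sP .
\]
Its \emph{dimension} is $d=p/q$. We call it \emph{connected} if $q=1$, $d\ge1$ and, for $s\in S^\circ$, the group $\Ext^i(\sP_s,\sP_s)$ is zero for $i<0$ and is $\CC$ for $i=0$.
\end{definition}

The main source of such categories is Kuznetsov's theorem on divisors and double covers \cite{Kuz}. Since the definition asks for an isomorphism of kernels, also over the singular fibers, we go through his argument in one case.

\begin{example}\label{ex:hyp}
Let $\iota\colon X\to\PP^{n+1}\times S$ be a family defined by a section of $\OO(e)\boxtimes\cN$, with $4\le2e\le n+3$. Take $m=n+2-e$ and $E_i=\OO(i-1)$. Put $\sR=\sP_1\circ\OO_\Delta(1)$, and let $\sR'$ be the analogous kernel for $\PP^{n+1}\times S$. Then $\sP\circ\sT=\sR^m\otimes\cN^{-1}[-n]$.

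By \eqref{eq:orth}, the object $\mathsf K_k=\sR'^{\,k}\circ\iota_*\sP$ on $\PP^{n+1}\times X$ lies in the subcategory generated over $X$ by $\OO(k-e),\dots,\OO(-1)$. So $\mathsf K_e=0$. For $k\ge1$ the twist $\mathsf K_k(1-e)$ has no cohomology along $\PP^{n+1}$, whence $\sR\circ\iota^*\mathsf K_k\cong\iota^*\mathsf K_{k+1}$. The adjunction $\iota^*\iota_*\to\mathrm{id}$ gives a triangle
\[
\iota^*\mathsf K_1\longrightarrow\sR\circ\sP\longrightarrow\OO_\Delta(1-e)\circ\sP\otimes\cN^{-1}[2].
\]
Applying $\sR^{e-1}$ and using \eqref{eq:orth}, we get $\sR^e\circ\sP\cong\sP\otimes\cN^{-1}[2]$. Thus $\cA$ has a Calabi--Yau structure with
\[
q=\frac e{\gcd(e,n+2)},\qquad d=\frac{(n+2)(e-2)}e,\qquad \cL=\cN^{q(n+2)/e}.
\]
For cubics of dimension $3$, $4$ and $7$ one finds $d=5/3$, $2$ and $3$.
\end{example}

In the connected case $\cL$ is a Hodge bundle. For a single smooth variety this is \cite[Sec.~5]{Kuz}; we need it across the singular fibers as well.

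\begin{proposition}\label{prop:L}
If the Calabi--Yau structure is connected, then $b=(n-d)/2$ is a non-negative integer and $\theta$ induces an isomorphism of $\cL$ with the dual sheaf of $R^{n-b}f_*\Omega^b$. On a smooth fiber, the only non-zero Hodge numbers $h^{i,j}$ with $|i-j|\ge d$ are $h^{b,n-b}=h^{n-b,b}=1$.
\end{proposition}
\begin{proof}
Write $\RHom_S$ for the direct image to $S$ of the internal Hom. By \eqref{eq:orth}, adjunction and duality for $p_2$, every perfect complex $C$ on $X$ satisfies
\[
\RHom_S(E_i\boxtimes C,\sP)=0,\qquad \RHom_S(\sT\circ\sP,E_i\boxtimes C)=0.
\]
The cones of $\OO_\Delta\to\sP$ and of $\sT\circ\sP\to\sY_1$ are iterated extensions of kernels $E_i\boxtimes C$. Therefore, by duality for $f$,
\begin{equation}\label{eq:dual}
H_0^\vee\cong\RHom_S(\sT\circ\sP,\OO_\Delta)\cong\RHom_S(\sY_1,\sP)\cong\RHom_S(\sP,\sP)\otimes\cL[d].
\end{equation}
By \eqref{eq:rankone} and exceptionality, the cone of $\Tr\OO_\Delta\to H_0$ is an iterated extension of $m$ copies of $\OO_S[1]$. So $H_0^\vee$ and $(\Tr\OO_\Delta)^\vee$ have the same cohomology in negative degrees.

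On a smooth fiber, \eqref{eq:HKR} and \eqref{eq:dual} now show that $\sum_ih^{i,i+r}$ is $0$ for $r>d$ and is $1$ for $r=d$. As $h^{i,i+d}=h^{n-d-i,n-i}$, the only $i$ that contributes is $b$. Over $S^\circ$ the Hodge sheaves are locally free and commute with base change, so the algebra $\cH^0\RHom_S(\sP,\sP)$ is freely generated by the identity there. In the nodal case its quotient by torsion is a finite birational extension of $\OO_S$, hence equals $\OO_S$. We conclude by taking $\cH^{-d}$ modulo torsion in \eqref{eq:dual}.
\end{proof}
In particular, over $S^\circ$ the line $\cL_s\cong H^{n-b,b}(X_s)$ consists of primitive classes of degree $n$. Its \emph{Hodge metric} is $\|\eta\|^2=|\int_{X_s}\eta\wedge\bar\eta|$.

\section{Determinants of traces}\label{sec:det}
We write $\lambda(F)=\det f_*F$ for the determinant of cohomology \cite{KM}. Signs in isomorphisms of determinants will play no role.

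\begin{notation}
Put $\epsilon=(-1)^n$. For $l\in\ZZ$ and $1\le i,j\le m$, let
\[
W_l^{ij}=f_*(E_i^\vee\otimes E_j\otimes\omega^{-l})[-nl],\qquad
\lambda_l^{ij}=\det W_l^{ij},\qquad G_l=(\rk W_l^{ij})_{i,j},
\]
\[
\mu_l=\bigotimes_{a=0}^n\lambda(\Omega^a\otimes\omega^{-l})^{(-1)^a\epsilon^l}.
\]
\end{notation}
The matrix $\epsilon^lG_l$ is a polynomial in $l$ of degree at most $n$, and $G_0$ is upper unitriangular. By duality $W_{-1}^{ij}=(W_0^{ji})^\vee$, so $G_{-1}$ is the transpose of $G_0$. There are canonical frames over the whole of $S$,
\[
1_0^{ij}\ \text{ of }\ \lambda_0^{ij}\quad(i\ge j),\qquad
1_{-1}^{ij}\ \text{ of }\ \lambda_{-1}^{ij}\quad(i\le j).
\]

The word defining $\sY_k$ contains $m(k+1)$ letters $\sP_i$. Each is a filtered complex, with graded pieces $\OO_\Delta$ and $E_i\boxtimes E_i^\vee[1]$. Hence $H_k$ is a filtered object, with first step $\Tr\sT^k$, and with further pieces indexed by the non-empty sets of these letters. Suppose the chosen letters are $\sP_{i_1},\dots,\sP_{i_r}$, in this order, and let $l_1,\dots,l_r$ be the numbers of letters $\sT$ that separate them cyclically. By \eqref{eq:rankone} the corresponding piece is
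\begin{equation}\label{eq:piece}
W_{l_1}^{i_1i_2}\otimes W_{l_2}^{i_2i_3}\otimes\dots\otimes W_{l_r}^{i_ri_1}[r].
\end{equation}
We define $\cD_k$ to be the product of $\mu_k$ and the determinants of all the pieces \eqref{eq:piece}. Since $\det(W\otimes W')=(\det W)^{\rk W'}\otimes(\det W')^{\rk W}$, we have
\begin{equation}\label{eq:Dk}
\cD_k=\mu_k\otimes\bigotimes_{l,i,j}(\lambda_l^{ij})^{w(k,l,i,j)},
\end{equation}
where the integers $w(k,l,i,j)$ depend only on the matrices $G_l$. By Lemma \ref{lem:HH}, $\cD_k=\det H_k$ over $S^\circ$, and there $H_0$ has rank $\chi$.

From now on we fix a Calabi--Yau structure. Composing $\theta$ on the left with $(\sP\circ\sT)^k$ gives $\sY_{k+q}\otimes\cL[p]\cong\sY_k$. By iteration we obtain
\begin{equation}\label{eq:Hiso}
H_{2qj}\otimes\cL^{2j}\cong H_0[-2pj],\qquad j\ge1.
\end{equation}
The determinant of \eqref{eq:Hiso} is a frame
\[
\sigma_j\ \text{ of }\ \cD_{2qj}\otimes\cD_0^{-1}\otimes\cL^{2j\chi}\ \text{ over }S^\circ.
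\]
For smooth families all these constructions commute with base change.

We will combine the $\sigma_j$ by means of the numbers
\[
\gamma_j=\frac{(-1)^{j-1}}j\binom{n+3}j,\qquad1\le j\le n+3.
\]
By Lagrange interpolation, every polynomial $Q$ of degree at most $n+3$ satisfies
\begin{equation}\label{eq:gamma}
\sum_j\gamma_j\,(Q(j)-Q(0))=Q'(0).
\end{equation}

The next proposition will be applied three times: to curvature forms, to arithmetic Chern classes, and to orders of singularities. It comes from expanding the diagonal and computing modulo the square of an ideal, two devices that serve in \cite[Sec.~6]{BFL} to determine the analytic torsion of projective spaces.

\begin{proposition}\label{prop:formal}
Let $I$ be a $\QQ$-vector space and $\nu,\kappa\in I$. Let $N_l$, $l\in\ZZ$, be $m\times m$ matrices with entries in $I$, such that $\epsilon^lN_l$ is a polynomial in $l$ of degree at most $n+1$ and $N_0$ is strictly upper triangular. Following \eqref{eq:Dk}, put
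\[
h_k=\epsilon^k(\nu+k\kappa)+\sum_{l,i,j}w(k,l,i,j)N_l^{ij}.
\]
Then
\[
\frac1{2q}\sum_j\gamma_j\,(h_{2qj}-h_0)=\kappa+\tr(G_{-1}^{-1}N_{-1}).
\]
\end{proposition}
\begin{proof}
As $\nu$ cancels on the left, we may assume $\nu=0$. Let $R=\QQ\oplus I$ be the ring in which $I^2=0$, and put $M_l=G_l+N_l$. Write $M(z)=\sum_{l\ge0}M_lz^l$, and likewise $G(z)$ and $N(z)$.

We first compute the series $\Psi(z)=\sum_{k\ge1}h_kz^k/k$. Let $\mathcal U$ be the sum of $R[x]$ and the free $R$-module on symbols $x^ae_ie_j^*x^b$, $a,b\ge0$. It is an associative algebra under the rule $e_i^*x^le_j=M_l^{ij}$, and the formulas
\[
\tr(x^l)=\epsilon^l(\chi+m+l\kappa),\qquad\tr(x^ae_ie_j^*x^b)=M_{a+b}^{ji}
\]
define an $R$-linear trace on it. Put $\pi=(1-e_1e_1^*)\cdots(1-e_me_m^*)$. Expanding as in \eqref{eq:piece}, we see that $h_k$ is the $I$-component of $\tr((\pi x)^k\pi)$.

Let $e$ be the row $(e_i)$ and $e^*$ the column $(e_i^*)$. Because $M_0$ is upper unitriangular, $\pi=1-eM_0^{-1}e^*$. Thus $\pi^2=\pi$ and $h_0=0$. Moreover
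\[
1-z\pi x=\bigl(1+z\,eM_0^{-1}e^*x(1-zx)^{-1}\bigr)(1-zx).
\]
The function $\tr\log$ is additive on $1+z\,\mathcal U[[z]]$, and its value on the first factor is $\log\det(M_0^{-1}M(z))$. Taking $I$-components, and using $\tr(G_0^{-1}N_0)=0$, we find
\begin{equation}\label{eq:Psi}
\Psi(z)=\kappa\,\frac{\epsilon z}{1-\epsilon z}-\tr\bigl(G(z)^{-1}N(z)\bigr).
\end{equation}

Next we locate the poles of this rational function. The only possible pole of $N(z)$ is $z=\epsilon$, of order at most $n+2$. To treat $G(z)^{-1}$, fix $s\in S^\circ$, and now let $x$ and $\pi$ denote the endomorphisms of $K_0(X_s)_\QQ$ induced by $\sT$ and $\sP$. The image of $\pi'=1-\pi$ has basis $[E_1],\dots,[E_m]$, and in this basis $\pi'(1-zx)^{-1}\pi'$ has matrix $G_0^{-1}G(z)$. Its inverse is the Schur complement
\[
\pi'-z\,\pi'x\pi'-z^2\,\pi'x\pi\,(1-zy)^{-1}\,\pi x\pi',\qquad y=\pi x\pi.
\]
The Calabi--Yau structure gives $y^{2q}=\pi$, so $(1-z^{2q})G(z)^{-1}$ is a polynomial. Hence the finite poles of $\Psi$ are $2q$-th roots of unity, of order at most $n+3$.

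At infinity, the rational functions $G(z)$ and $N(z)$ have the expansions $-\sum_{l<0}G_lz^l$ and $-\sum_{l<0}N_lz^l$. Since $G_{-1}$ is invertible, \eqref{eq:Psi} gives
\[
\Psi(\infty)=-\kappa-\tr(G_{-1}^{-1}N_{-1}).
\]
By partial fractions, $\Psi(z)=\Psi(\infty)+\sum_{k\ge0}Q(k)z^k$, where $Q$ is a polynomial of degree at most $n+2$ on each class modulo $2q$. As $\Psi(0)=0$, we have $Q(0)=-\Psi(\infty)$. Therefore $h_{2qj}=2qj\,Q(2qj)$ is a polynomial in $j\ge0$ of degree at most $n+3$, with derivative $-2q\Psi(\infty)$ at $0$. The result follows from \eqref{eq:gamma}.
\end{proof}

\section{Quillen metrics and the BCOV invariant}\label{sec:quillen}
In this section $f$ is smooth. We put $dd^c=\frac i{2\pi}\partial\bar\partial$, so that a hermitian line bundle with a frame $\sigma$ has Chern form $-dd^c\log\|\sigma\|^2$.

Let $g$ be a hermitian metric on the relative tangent bundle $T_f$ which is K\"ahler on each fiber. For a hermitian vector bundle $F$ on $X$, the line bundle $\lambda(F)$ carries the Quillen metric $\|\cdot\|_Q$. By the theorem of Bismut--Gillet--Soul\'e \cite{BGS}, this metric is smooth and
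\begin{equation}\label{eq:BGS}
c_1(\lambda(F),\|\cdot\|_Q)=f_*\bigl(\ch(F)\Td(T_f,g)\bigr)^{(1,1)}.
\end{equation}
The K\"ahler class of the fibers is allowed to vary. For a complex of hermitian bundles we take the alternating product of the Quillen metrics of its terms. We will also use the anomaly formula of \emph{loc.\ cit.}: the isomorphism of determinants defined by an exact sequence of hermitian bundles has $\log\|\cdot\|_Q^2=\pm\int_{X_s}\widetilde{\ch}\,\Td(T_f,g)$, where $\widetilde{\ch}$ is the Bott--Chern class of the sequence.

Let $c_i$ denote the Chern forms of $(T_f,g)$. A computation with Chern roots gives the classical identities
\begin{equation}\label{eq:roots}
\Td(T_f)\sum_a(-1)^a\ch(\Omega^a)=c_n,\qquad
\Bigl(\Td(T_f)\sum_a(-1)^aa\ch(\Omega^a)\Bigr)^{(n+1)}=-\frac{c_1c_n}{12}.
\end{equation}

\begin{definition}
The \emph{BCOV line bundle} is $\Lambda=\bigotimes_a\lambda(\Omega^a)^{(-1)^aa}$. At a point $s$ we have
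\[
\Lambda_s^{2}=\bigotimes_{a>b}\bigl(\det H^{a,b}\otimes(\det H^{b,a})^{-1}\bigr)^{(-1)^{a+b}(a-b)}\otimes\bigotimes_k\bigl(\det H^k(X_s,\CC)\bigr)^{(-1)^kk}.
\]
The metric $\|\cdot\|_H$ on $\Lambda$ is obtained by giving norm one to the elements $v\otimes\bar v^{-1}$, for $0\ne v\in\det H^{a,b}$, and to the determinants of integral bases of $H^k(X_s,\CC)$.
\end{definition}
This is the renormalized $L^2$ metric of \cite{EFM}, and it involves no choice. In a polarized family it is a constant multiple of the $L^2$ metric. By Serre duality and the hard Lefschetz theorem, its curvature is then
\begin{equation}\label{eq:c1H}
c_1(\Lambda,\|\cdot\|_H)=\sum_{a>b}(-1)^{a+b}(a-b)\,c_1(R^bf_*\Omega^a,\|\cdot\|_{L^2}).
\end{equation}
The groups $H^{a,b}$ with $a\ne b$ are precisely the Hochschild homology of $\cA$ in non-zero degrees.

Let $h$ be any hermitian metric on $\omega$, and let $h_g$ be the one induced by $g$. We write $h_g/h$ for the ratio of the squared norms, and define a smooth function on $S$ by
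\[
\Phi(s)=\log\frac{\|\cdot\|^2_{\Lambda,Q}}{\|\cdot\|^2_H}-\frac1{12}\int_{X_s}\log(h_g/h)\,c_n .
\]
From \eqref{eq:BGS}, \eqref{eq:roots} and $-c_1=c_1(\omega,h)-dd^c\log(h_g/h)$ we get
\begin{equation}\label{eq:Phi}
dd^c\Phi=c_1(\Lambda,\|\cdot\|_H)-\frac1{12}f_*\bigl(c_1(\omega,h)\,c_n\bigr).
\end{equation}
The function $\Phi$ makes sense for any smooth family. We now use the residual category to remove the last term of \eqref{eq:Phi}.

Choose hermitian metrics on the terms of the $E_i$. Together with $g$ and $h$ they give Quillen metrics on $\mu_l$ and $\lambda_l^{ij}$. We keep the former and normalize the latter. Let $\xi$ be the matrix of functions with $\xi^{ij}=\log\|1_0^{ij}\|_Q^2$ for $i\ge j$, and $\xi^{ij}=0$ for $i<j$. We endow $\lambda_l^{ij}$ with the metric
\begin{equation}\label{eq:normalized}
\|\cdot\|^2=\|\cdot\|_Q^2\,\exp\bigl(-(G_lG_0^{-1}\xi)^{ij}\bigr).
\end{equation}
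The frames $1_0^{ij}$ then have norm one. Through \eqref{eq:Dk} we obtain metrics on the $\cD_k$.

\begin{definition}\label{def:tau}
Suppose that $\cL$ is given a smooth hermitian metric. Put
\[
U=\frac1{2q}\sum_{j=1}^{n+3}\gamma_j\log\|\sigma_j\|^2-\sum_{i\le j}(G_0^{-1})^{ij}\log\|1_{-1}^{ij}\|^2 .
\]
The \emph{BCOV invariant} is the positive smooth function
\[
\tau=\exp\Bigl(\Phi+\frac U{12}\Bigr).
\]
\end{definition}
By base change, $\tau(s)$ depends only on the restriction of the data to the fiber over $s$.

\begin{remark}\label{rem:classical}
Let $m=0$ and $q=1$, so that $\theta$ is an isomorphism $\omega\cong f^*\cL$ and the fibers are Calabi--Yau manifolds. Give $\cL$ its Hodge metric, and take for $h$ its pull-back. Then $U=0$, and $\tau=e^\Phi$ is the invariant of \cite{EFM}, up to a constant factor due to conventions on $2\pi$.
\end{remark}

\section{The holomorphic anomaly equation and conifold asymptotics}\label{sec:main}
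\subsection{Statement and reductions}
\paragraph{Exponents.} Let $t$ be a coordinate centered at a point $0$ of a curve. A function on a punctured neighborhood of $0$ has \emph{exponent} $\beta$ if it equals
\[
\beta\log|t|^2+O(\log\log|t|^{-1}).
\]
For a line bundle defined near $0$ and metrized away from $0$, the exponent is that of $\log\|\sigma\|^2$, for any frame $\sigma$ at $0$.

\paragraph{Statement.} We apply Definition \ref{def:tau} to the restriction of a family to $S^\circ$.

\begin{theorem}\label{thm:main}
Let $f\colon X\to S$ be a family with an exceptional collection, whose residual category has a Calabi--Yau structure $(\cL,\theta)$ of type $(p,q)$ and dimension $d$. Fix a smooth hermitian metric on $\cL|_{S^\circ}$. Then $\tau$ does not depend on $g$, on $h$, or on the metrics of the $E_i$, and it has the following properties.
\begin{enumerate}
\item On $S^\circ$,
\[
dd^c\log\tau=c_1(\Lambda,\|\cdot\|_H)-\frac\chi{12q}\,c_1(\cL).
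\]
\item For some $N\ge1$ there is an algebraic isomorphism $\Lambda^{12qN}\to\cL^{\chi N}$ over $S^\circ$ whose squared norm is a constant multiple of $\tau^{12qN}$.
\item Suppose that $f$ is nodal, that the fiber over $0$ has $\delta$ nodes, and that the metric on $\cL$ has exponent zero at $0$. Then $\log\tau$ has exponent
\[
\frac{d+1}{24}\,\delta\quad\text{if $n$ is odd},\qquad\frac{2-d}{24}\,\delta\quad\text{if $n$ is even}.
\]
\end{enumerate}
\end{theorem}

In the connected case the metric on $\cL$ need not be chosen.

\begin{corollary}\label{cor:connected}
Suppose that the Calabi--Yau structure is connected. Give $\cL$ its Hodge metric, whose Chern form is the Weil--Petersson form $\omega_{WP}$. Then
\[
dd^c\log\tau=c_1(\Lambda,\|\cdot\|_H)-\frac\chi{12}\,\omega_{WP}.
\]
At a fiber with $\delta$ nodes, $\log\tau$ has exponent $(d+1)\delta/24$ if $d$ is odd and $(2-d)\delta/24$ if $d$ is even.
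\end{corollary}

For Calabi--Yau manifolds, that is for $m=0$ and $d=n$, the corollary is due to Eriksson--Freixas i Montplet--Mourougane \cite{EFM}, after Fang--Lu--Yoshikawa \cite{FLY} for threefolds. In that case (2) is in \cite{EFM2}. The asymptotics of the analytic torsion of differential forms at isolated singularities are studied further by Eriksson--Freixas i Montplet \cite{EF}. Two other approaches to genus one start from different objects. For Landau--Ginzburg models there is a torsion defined by a twisted Laplacian, introduced by Fan--Fang \cite{FF}. Tang--Yan \cite{TY} prove an anomaly formula in that setting and compare it with the one for Calabi--Yau hypersurfaces. On the categorical side, Shen--Tu \cite{ST} derive holomorphic anomaly equations for the categorical enumerative invariants of families of Calabi--Yau manifolds.

Theorem \ref{thm:main} requires neither a holomorphic volume form nor a presentation by a potential, and it allows fractional dimensions. Besides the differential equation, it fixes the singularities. On a complete nodal family, (1) and (3) determine $\tau$ up to a constant factor, since the logarithm of the ratio of two solutions extends to a harmonic function on $S$.

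\paragraph{Reductions.} We begin with the assertions that concern only $S^\circ$.

\begin{lemma}\label{lem:smooth}
Assertions (1) and (2) hold, and $\tau$ is independent of the auxiliary metrics.
\end{lemma}
\begin{proof}
We may assume that $f$ is smooth. Let $I$ be the space of real $(1,1)$-forms on $S$, and let $N_l^{ij}$ be the Chern form of the metric \eqref{eq:normalized}. By \eqref{eq:BGS}, $\epsilon^lN_l$ is a polynomial of degree at most $n+1$. The matrix $N_0$ is strictly upper triangular, because the frames $1_0^{ij}$ have norm one. By \eqref{eq:roots}, the Chern form of $\mu_k$ is $\epsilon^kk\kappa$, where $\kappa=-f_*(c_1(\omega,h)c_n)$. So Proposition \ref{prop:formal} applies, with $h_k=c_1(\cD_k)$. We have
\[
-dd^c\log\|\sigma_j\|^2=h_{2qj}-h_0+2j\chi\,c_1(\cL),\qquad\sum_jj\gamma_j=1.
\]
Since $G_{-1}$ is the transpose of the upper triangular matrix $G_0$, we also have
\begin{equation}\label{eq:trace}
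\sum_{i\le j}(G_0^{-1})^{ij}N_{-1}^{ij}=\tr(G_{-1}^{-1}N_{-1}).
\end{equation}
The two traces cancel in $dd^cU$, and we are left with
\[
dd^cU=f_*\bigl(c_1(\omega,h)\,c_n\bigr)-\frac\chi q\,c_1(\cL).
\]
Together with \eqref{eq:Phi}, this proves (1) for every choice of auxiliary metrics.

Now consider two such choices on one fiber. On the constant family over $\PP^1$, interpolate linearly between them, with weights $1/(1+|z|^2)$ and $|z|^2/(1+|z|^2)$. The metric $g$ stays K\"ahler on the fibers, and the metrics on $\Lambda$ and $\cL$ are constant. By (1), $\log\tau$ is harmonic on $\PP^1$, hence constant. This proves the independence.

For (2) we repeat the computation with $I=\widehat{\mathrm{CH}}{}^1(S)_\QQ$, the group of hermitian algebraic line bundles modulo isometry, tensored with $\QQ$. Here $\CC$ is viewed as an arithmetic ring. The role of $dd^cu$ is played by the class $\mathrm a(u)$ of the trivial bundle with $\|1\|^2=e^{-u}$. The role of \eqref{eq:BGS} is played by the arithmetic Riemann--Roch theorem \cite[Thm.~7]{GS},
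\[
\widehat c_1(\lambda(F),\|\cdot\|_Q)=f_*\bigl(\widehat{\ch}(F)\widehat{\Td}(T_f)\bigr)^{(1)}-\mathrm a\Bigl(\int_{X_s}\ch(F)\Td(T_f)R(T_f)\Bigr),
\]
where $R$ is an additive class with no term of degree zero. The identities \eqref{eq:roots} hold for arithmetic classes. The term in $R$ vanishes for $\mu_k$, it is $\epsilon^l$ times a polynomial of degree less than $n$ for $\lambda_l^{ij}$, and it is a constant for $\Lambda$. So Proposition \ref{prop:formal} applies again and yields
\[
\widehat c_1(\Lambda,\|\cdot\|_H)-\frac\chi{12q}\,\widehat c_1(\cL)=\mathrm a(\log\tau+C)
\]
for a real constant $C$. Clearing denominators gives (2).
\end{proof}

For the rest of the proof $f$ is nodal, and the fiber over $0$ has $\delta$ nodes. We take $h$ and the metrics on the $E_i$ smooth on $X$. We take $g$ induced by a K\"ahler metric of rational class on a smooth projective compactification of $X$, chosen so that $f$ and the bundles under consideration extend. The formula defining $\Lambda$ extends it to $S$. The next lemma follows the method of \cite{Yos} and \cite[Secs.~3--4]{EFM}. We need only that its constants are universal.

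\begin{lemma}\label{lem:local}
There are constants $\alpha,\alpha_0,\dots,\alpha_n,\beta_n$, depending only on $n$, with the following properties.
\begin{enumerate}
\item For a hermitian vector bundle $F$ on $X$, the Quillen metric on $\lambda(F)$ has exponent $\alpha\delta\rk F$.
\item For a hermitian line bundle $M$ on $X$, the Quillen metric on $\lambda(\Omega^a\otimes M)$ has exponent $\alpha_a\delta$.
\item The function $\Phi$ has exponent $\beta_n\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work over a neighborhood of $0$. Let $\rho\colon\widetilde X\to X$ be the blow-up of the nodes. Its exceptional divisor $Z$ consists of $\delta$ copies of $\PP^n$. The line generated by $df$ extends to a subbundle $K\subset\rho^*\Omega^1_X$, with quotient $K'$. Both carry smooth induced metrics, and on each component of $Z$ they are the tautological sub and quotient bundles. We use two results of Yoshikawa. By \cite[Thm.~1.1]{Yos}, the Quillen metric on $\lambda(F)$ has an exponent, equal to the integral over $Z$ of $\rho^*\ch(F)$ times a universal polynomial in the Chern classes of $K$ and $K'$. By \cite[Sec.~4]{Yos}, a closed smooth $(n,n)$-form $\varphi$ on $\widetilde X$ satisfies
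\begin{equation}\label{eq:fiberint}
\int_{X_t}\log\|df\|^2\,\varphi=\Bigl(\int_Z\varphi\Bigr)\log|t|^2+O(1).
\end{equation}
Since $\rho^*F$ is trivial on $Z$, the first result gives (1).

We prove (2) by induction on $a$, applying (1) and the anomaly formula to the sequence \eqref{eq:derham} tensored with $M$. On the smooth fibers, \eqref{eq:derham} is the sequence
\[
0\to K\otimes\wedge^{a-1}K'\to\rho^*\Omega^a_X\to\wedge^aK'\to0,
\]
except that $K$ is given the metric for which $df$ has norm one. Its Bott--Chern class is therefore represented by $\psi+\log\|df\|^2\varphi$, where $\psi$ is smooth on $\widetilde X$ and $\varphi$ is a universal polynomial in the Chern forms of $K$ and $K'$. Fiber integrals of smooth forms on $\widetilde X$ are bounded. Hence (2) follows from \eqref{eq:fiberint} and the triviality of $\rho^*M$ on $Z$.

The function $\log(h_g/h)+\log\|df\|^2$ is smooth on $X$. So \eqref{eq:fiberint} also shows that the integral in the definition of $\Phi$ has exponent $\delta$ times a universal constant.

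To obtain (3), it remains to treat the $L^2$ metric on $\lambda(\Omega^a)$. Let $X'\to S'$ be the base change by $t=u^2$, and let $r\colon Y\to X'$ be the blow-up of the singular points. Then $Y\to S'$ is semistable. By Steenbrink \cite{Ste}, the higher direct images of $\Omega^a_{Y/S'}(\log Y_0)$ are locally free, and are the Hodge graded pieces of the canonical extension. By Schmid's estimates \cite{Sch}, the $L^2$ metrics on their determinants have exponent zero; see \cite[Sec.~4]{EFM}. Put
\begin{equation}\label{eq:Ca}
C^a=\cone\bigl(\Omega^a_{X'/S'}\to r_*\Omega^a_{Y/S'}(\log Y_0)\bigr).
\end{equation}
This complex has cohomology of finite length, supported at the nodes. The $L^2$ metric on $\lambda(\Omega^a)$ thus has exponent $\frac12\sum_i(-1)^i\operatorname{length}\cH^i(C^a)$. All nodes are analytically isomorphic over $S$, so this is again $\delta$ times a universal constant.
\end{proof}

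We come to the point where the dimension of the category enters.

\begin{lemma}\label{lem:order}
As a rational section of $\cD_{2qj}\otimes\cD_0^{-1}\otimes\cL^{2j\chi}$, the element $\sigma_j$ has order $\epsilon\,\delta j(nq-p)$ at $0$.
\end{lemma}
\begin{proof}
We work near $0$. Let $k$ be even. By Lemma \ref{lem:HH} and the filtration of $H_k$, there is a distinguished triangle
\[
Z_k\longrightarrow H_k\longrightarrow H_k'
\]
in which $H'_k$ is perfect with determinant $\cD_k$, and $Z_k$ comes from the truncation $\tau_{<-n}\Delta^*\OO_\Delta$. The cohomology of $Z_k$ is torsion of length $\delta$ in each of the degrees $nk-n-1-2i$, $i\ge0$, and is zero in the other degrees.

For a bounded above complex $C$ with coherent cohomology, put
\[
{\det}_r\,C=\bigotimes_{i\ge-r}(\det\cH^iC)^{(-1)^i}.
\]
A torsion sheaf of length $\delta$ at $0$ has determinant $\OO(\delta[0])$. For $r$ large, the long exact sequence of the triangle therefore gives
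\[
{\det}_r\,H_k=\cD_k\bigl(-\epsilon\,\delta\,\ell(r+nk)\,[0]\bigr),\qquad
\ell(x)=\#\{i\ge0\mid n+1+2i\le x\},
\]
compatibly with the identification of both sides away from $0$. In the same way,
\[
{\det}_r\,(H_0[-2pj])=\cD_0\bigl(-\epsilon\,\delta\,\ell(r+2pj)\,[0]\bigr).
\]
The isomorphism \eqref{eq:Hiso} holds over all of $S$, so we may apply $\det_r$ to it. As $\ell(r+2qjn)-\ell(r+2pj)=j(nq-p)$, we find that $\sigma_j$ is a frame of
\[
\bigl(\cD_{2qj}\otimes\cD_0^{-1}\otimes\cL^{2j\chi}\bigr)\bigl(-\epsilon\,\delta j(nq-p)[0]\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:U}
If the metric on $\cL$ has exponent zero, then $U$ has exponent $\epsilon\,\delta(n-d)/2$.
\end{lemma}
\begin{proof}
Take $I=\RR$, and let $N_l^{ij}$ be the exponent of the metric \eqref{eq:normalized}. By Lemma \ref{lem:local}(1),
\[
N_l^{ij}=\epsilon^l\alpha\delta\,\rk E_i\rk E_j-(G_lG_0^{-1}\xi_0)^{ij},
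\]
where $\xi_0$ is the matrix of exponents of $\xi$. So $\epsilon^lN_l$ is a polynomial of degree at most $n$. The matrix $N_0$ is strictly upper triangular, because the $1_0^{ij}$ are frames at $0$ and have norm one. By Lemma \ref{lem:local}(2), the exponent of $\mu_k$ is $\epsilon^k\nu$, with $\nu$ independent of $k$.

Thus Proposition \ref{prop:formal} applies with $\kappa=0$, and $h_k$ is the exponent of $\cD_k$. By Lemma \ref{lem:order}, $\log\|\sigma_j\|^2$ has exponent $h_{2qj}-h_0+\epsilon\,\delta j(nq-p)$. Since $1_{-1}^{ij}$ is a frame at $0$, the function $\log\|1_{-1}^{ij}\|^2$ has exponent $N_{-1}^{ij}$. By \eqref{eq:trace} the traces cancel once more, and the exponent of $U$ is $\epsilon\,\delta(nq-p)/2q$.
\end{proof}

\paragraph{The case of quadrics.} We still have to find $\beta_n$, and to check that the Hodge metric on $\cL$ has exponent zero. Both questions depend only on the germ of a node, so they can be answered on one family. Let $X\subset\PP^{n+1}\times\PP^1$ be a general divisor of bidegree $(2,1)$. The projection to $\PP^1$ has $n+2$ singular fibers, each with one node.

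\begin{proposition}\label{prop:beta}
We have $\beta_n=(n+1)/24$ for $n$ odd, and $\beta_n=(2-n)/24$ for $n$ even.
\end{proposition}
\begin{proof}
For the pencil of quadrics, choose $h$ flat near the nodes. Then $f_*(c_1(\omega,h)c_n)$ is a smooth form on $\PP^1$. By \eqref{eq:c1H}, the metric $\|\cdot\|_H$ is flat. Integrating \eqref{eq:Phi} over $\PP^1$ and using Lemma \ref{lem:local}(3), we get
\[
12(n+2)\beta_n=\int_Xc_1(\omega)\,c_n(T_X-f^*T_{\PP^1}).
\]
Let $x$ and $y$ be the hyperplane classes of the two factors. Then $c_1(\omega)=y-nx$, and the total Chern class of $T_X-f^*T_{\PP^1}$ is $(1+x)^{n+2}/(1+2x+y)$.

The integral of $y\,c_n$ is the Euler characteristic of a smooth quadric, namely $n+1$ for $n$ odd and $n+2$ for $n$ even. The integral of $x\,c_n$ is the coefficient of $x^n$ in $(1+x)^{n+2}(1+2x)^{-2}$. By the substitution $x=w/(1-w)$, it is the coefficient of $w^n$ in $(1-w)^{-1}(1+w)^{-2}$, that is $\sum_{i=0}^n(-1)^i(i+1)$. This equals $-(n+1)/2$ for $n$ odd and $(n+2)/2$ for $n$ even. So $12(n+2)\beta_n$ is $(n+1)(n+2)/2$ in the first case and $(2-n)(n+2)/2$ in the second.
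\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma \ref{lem:smooth}, only (3) is left. By Lemmas \ref{lem:local} and \ref{lem:U}, the exponent of $\log\tau$ is
\[
\Bigl(\beta_n+(-1)^n\,\frac{n-d}{24}\Bigr)\delta .
\]
Proposition \ref{prop:beta} turns this into the stated values.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:connected}]
By Proposition \ref{prop:L}, $n-d=2b$ with $2b<n$, and $\cL$ is dual to $R^{n-b}f_*\Omega^b$. We claim that the complex $C^b$ of \eqref{eq:Ca} is zero. Granting this, $R^{n-b}f_*\Omega^b$ pulls back to a Hodge graded piece of the canonical extension. The Hodge metric on $\cL$ then has exponent zero, and the theorem applies.

It is enough to check the claim on the pencil of quadrics. Locally over $\PP^1$, the sheaf $\Omega^b$ is resolved by the restrictions to $X$ of $\Omega_{\PP^{n+1}}^{b-i}(-2i)$, $0\le i\le b$. Each of these is resolved by $\Omega_{\PP^{n+1}}^{b-i}(-2i-2)\to\Omega_{\PP^{n+1}}^{b-i}(-2i)$. As $b+i\le n-1$, Bott's formula shows that all these bundles have no cohomology, except $\Omega^b_{\PP^{n+1}}$. Thus $f_*\Omega^b$ is free of rank one, in degree $b$, generated by $x^b$.

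The direct image of $\Omega^b_{Y/S'}(\log Y_0)$ is also a line bundle in degree $b$. The section $x^b$ has constant non-zero norm for a metric of exponent zero, so it is a frame. Hence the direct image of $C^b$ vanishes. Since $C^b$ has finite support, it is zero.
\end{proof}

We conclude with the numerical content of these results. For a Hodge bundle on a complete nodal family, we write $\deg$ for the integral of its Chern form over $S^\circ$, which converges absolutely \cite{Sch}.

\begin{proposition}
Let $f$ be a nodal family over a projective curve, with $\delta$ nodes in total, whose residual category has a connected Calabi--Yau structure of dimension $d$.
\begin{enumerate}
\item If $d=2$, the smooth fibers have no odd cohomology, and the period map is not constant, then $\chi=24$.
\item If $d=3$ and the even cohomology of the smooth fibers is of type $(a,a)$, then
\[
\frac\delta6=\Bigl(3+\frac\chi{12}\Bigr)\deg\cL+\sum_a\deg R^af_*\Omega^{a+1}.
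\]
\end{enumerate}
\end{proposition}
\begin{proof}
The form $dd^c\log\tau$ is integrable. By Stokes' theorem, its integral over $S^\circ$ is minus the sum of the exponents of $\log\tau$. We evaluate both sides by Corollary \ref{cor:connected}, \eqref{eq:c1H} and Proposition \ref{prop:L}. For $d=3$ this gives (2). For $d=2$ it gives $(2-\chi/12)\deg\cL=0$. The form $\omega_{WP}$ is non-negative, and it is not identically zero when the periods vary. So $\deg\cL>0$, and (1) follows.
\end{proof}

For a Lefschetz pencil of cubic sevenfolds we have $\delta=9\cdot2^8$ and $\chi=-168$, and $\deg\cL=3$ by Example \ref{ex:hyp}. The proposition gives $\deg R^3f_*\Omega^4=417$. This agrees with Griffiths' description of that bundle as the cokernel of a map $\OO(3)^{81}\to\OO(4)^{165}$.

\end{document}
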